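\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\norm}[1]{\|#1\|}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\title{Global stability of Burgers vortices\\ under helical perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
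We prove that Burgers vortices attract helical flows of any size. For the three-dimensional Navier-Stokes equations in an axisymmetric linear strain, every helical and integrable initial vorticity generates a global smooth solution, which converges to the Burgers vortex with the same circulation. There is no restriction on the Reynolds number, the sign of the vorticity or the pitch. Earlier three-dimensional stability theorems require the data to be close to a two-dimensional flow. We also obtain convergence for a class of large data without symmetry, and for time-dependent strains, including those of the singular Burgers vortices.
\end{abstract}

\section{Introduction}

We study solutions of the Navier-Stokes equations
\begin{equation}\label{eq:NS}
\pa_tU+U\cdot\na U-\Delta U+\na p=0,\qquad \na\cdot U=0,\qquad x\in\R^3,
\end{equation}
which are embedded in an axisymmetric strain of prescribed rate $\gamma(t)\geq0$:
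$$
U=\gamma(t)Mx+u,\qquad M=\operatorname{diag}(-\tfrac12,-\tfrac12,1).
$$
The vorticity $\omega=\na\wedge u$ then obeys
\begin{equation}\label{eq:vort}
\pa_t\omega+\gamma\,(Mx\cdot\na\omega-M\omega)+u\cdot\na\omega-\omega\cdot\na u=\Delta\omega,\qquad \na\cdot\omega=0,
\end{equation}
and $u=\na\wedge(-\Delta)^{-1}\omega$ is recovered from the Biot-Savart integral. For $\gamma\equiv1$, equation \eqref{eq:vort} has the stationary solutions $\omega=\alpha Ge_3$, $u=\alpha\Theta$, where
$$
G=\frac1{4\pi}e^{-r^2/4},\qquad \Theta=\frac{1-e^{-r^2/4}}{2\pi r}\,e_\theta,\qquad r=|x_h|,\quad x_h=(x_1,x_2).
$$
These are the Burgers vortices \cite{Burgers}, the classical model for the vortex tubes of turbulent flows. The parameter $\alpha\in\R$ is the circulation, and $|\alpha|$ is the Reynolds number.

The question of their global stability goes back at least to Leibovich and Holmes \cite{LH}, who found that the energy method fails even at small Reynolds numbers. For two-dimensional perturbations the answer is complete. After the small-circulation result of Giga and Kambe \cite{GK}, Gallay and Wayne \cite{GW05} proved that every integrable vorticity of the form $\omega_3(x_h)e_3$ converges to a Burgers vortex. In three dimensions the known results are local. Stability under small perturbations was obtained in \cite{GW06} for small $|\alpha|$, and by Gallay and Maekawa \cite{GM11} for all $\alpha$. Maekawa, Miura and Prange \cite{MMP} treated small three-dimensional perturbations of large two-dimensional data, for the singular Burgers vortices of Moffatt \cite{Moffatt}. To our knowledge, there is no result for perturbations whose three-dimensional part is large.

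A statement for arbitrary large data would have to face the regularity problem for \eqref{eq:NS}. We solve the global stability problem for helical flows, a class with three velocity components and vortex stretching in which regularity can be proved. Let $R_\theta$ be the rotation of angle $\theta$ about the $x_3$-axis. A vector field is \emph{helical with pitch} $\kappa\neq0$ if
$$
\omega(R_\theta x+\kappa\theta e_3)=R_\theta\,\omega(x)\qquad\text{for all }\theta\in\R.
$$
For example, a Burgers vortex carrying a wave whose cylindrical components are proportional to $e^{i(n\theta+kx_3)}$, with $nk\neq0$, is helical whatever the amplitude of the wave. So is a family of coaxial helical vortex tubes with a common pitch. The strain changes the pitch but preserves the symmetry; helical reductions with a time-dependent pitch appear in \cite{DO}.

Without strain, helical flows are globally regular when the energy is finite \cite{MTL} and, as shown by Gancedo and Hidalgo-Torn\'e \cite{GH}, when the vorticity is integrable. Vila \cite{Vila} proved that the Oseen vortex attracts its helical $H^1$ perturbations. In that problem the core spreads beyond the pitch, and Poincar\'e's inequality damps all the $x_3$-dependent modes. For the Burgers vortex the situation is reversed. The pitch grows exponentially, the core keeps its size, and this damping is lost.

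The $L^p(\R^2)$ norm of a helical field is the same on every horizontal plane. We denote it by $\norm{\cdot}_{p}$. Our main result is the following; mild solutions are introduced in Definition \ref{def:mild}.

\begin{thm}[Global stability]\label{thm:main}
Let $\gamma\equiv1$. Let $\omega_0$ be divergence free and helical with pitch $\kappa_0\neq0$, with $\norm{\omega_0}_1<\infty$, and set $\alpha=\int_{\R^2}\omega_0\cdot e_3\,dx_h$. Then \eqref{eq:vort} has a unique global mild solution with datum $\omega_0$ which is helical with pitch $\kappa_0e^t$. It is smooth for $t>0$, and
$$
\lim_{t\to\infty}\big(\norm{\omega(t)-\alpha Ge_3}_p+\norm{u(t)-\alpha\Theta}_q\big)=0,\qquad 1\leq p\leq\infty,\quad 2<q\leq\infty .
$$
\end{thm}

For horizontally localized data the convergence is exponential, and the symmetry is only needed approximately and locally in $x_3$. Fix $2<m<\infty$ and let $\norm{g}_{L^2(m)}=\norm{\langle r\rangle^mg}_{L^2(\R^2)}$. Let $X$ be the space of divergence-free fields for which $x_3\mapsto\omega(\cdot,x_3)\in L^2(m)$ is bounded and continuous. We use the two norms
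$$
\norm{\omega}_X=\sup_{x_3}\norm{\omega(\cdot,x_3)}_{L^2(m)},\qquad
\norm{\omega}_*=\sup_{x_3}\langle x_3\rangle^{-1/4}\norm{\omega(\cdot,x_3)}_{L^2(m)},
$$
and we write $X_\alpha$ for the elements of $X$ with circulation $\alpha$.

\begin{thm}[Data without symmetry]\label{thm:nosym}
Let $\gamma\equiv1$ and $\alpha\in\R$. Let $\cK\subset X_\alpha$ be a set of helical fields, possibly of different pitches, which is compact for $\norm{\cdot}_*$. There exist $\eta,C>0$ such that, if $\omega_0\in X_\alpha$ and
\begin{equation}\label{eq:lochel}
\sup_{b\in\R}\ \inf_{\Omega\in\cK}\norm{\omega_0(\cdot+be_3)-\Omega}_*<\eta,
\end{equation}
then the mild solution of \eqref{eq:vort} in $X$ is global and $\norm{\omega(t)-\alpha Ge_3}_X\leq Ce^{-t/2}$.
\end{thm}

Taking for $\cK$ the vertical translates of one field, we see that the basin of attraction contains an open subset of $X_\alpha$ which includes all its helical elements. Condition \eqref{eq:lochel} also allows compactly supported perturbations of any amplitude and wavelength. Indeed, let $\Psi$ be smooth, helical and compactly supported in $x_h$, and let $\chi\in C_c^\infty(\R;[0,1])$. Then $\omega_0=\alpha Ge_3+\na\wedge(\chi(x_3/N)\Psi)$ satisfies \eqref{eq:lochel} for large $N$, with $\cK$ formed by the translates of $\alpha Ge_3+s\na\wedge\Psi$, $0\leq s\leq1$.

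Theorem \ref{thm:main} is a case of a result for variable strain. Let $\gamma\geq0$ be smooth on $[0,t_*)$, $t_*\leq\infty$, and define
\begin{equation}\label{eq:scales}
S(t)=\exp\int_0^t\gamma,\qquad \tau(t)=\int_0^tS,\qquad \ell(t)=\sqrt{\tau(t)/S(t)},\qquad \kappa(t)=\kappa_0S(t).
\end{equation}
Here $\ell$ is the radius of the viscous core and $\kappa$ is the pitch. We always assume that $\tau(t)\to\infty$ as $t\to t_*$, which is automatic if $t_*=\infty$.

\begin{thm}[Variable strain]\label{thm:general}
Let $\omega_0$ and $\alpha$ be as in Theorem \ref{thm:main}. Then \eqref{eq:vort} has a unique mild solution on $[0,t_*)$ which is helical with pitch $\kappa(t)$, and it is smooth for $t>0$. Assume that, as $t\to t_*$, either
\begin{itemize}
\item[{\rm(A)}] $\gamma\ell^2=O(1)$ and $\ell/|\kappa|=O(\tau^{-c})$ for some $c>0$, or
\item[{\rm(B)}] $\ell/|\kappa|\to\infty$.
\end{itemize}
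Then, for $1\leq p\leq\infty$ and $2<q\leq\infty$,
$$
\lim_{t\to t_*}\big(\norm{\ell^2\omega(t,\ell\,\cdot)-\alpha Ge_3}_p+\norm{\ell\, u(t,\ell\,\cdot)-\alpha\Theta}_q\big)=0 .
$$
\end{thm}

Condition (A) holds for constant positive strain. It also holds for $\gamma=\mu/(t_*-t)$ with $\mu>1$, so the singular Burgers vortices of \cite{Moffatt,MMP} are globally stable among helical flows. Condition (B) holds for $\gamma\equiv0$, and gives convergence to the Oseen vortex for all the data of \cite{GH}. The strains $\gamma=\mu/(1+t)$, $\mu\geq0$, are covered except for $\mu=1/2$, where $\ell$ and $\kappa$ remain comparable. We leave that case open.

Helical flows of large pitch are known to be close to planar flows on bounded time intervals \cite{LMNNT}. Such a comparison is not enough here. We have no uniform bound on a scale-invariant norm to start with, and vorticity at distance $\kappa(t)$ from the axis is not close to planar. We begin with a logarithmic energy estimate, following an idea of Gallay and Maekawa \cite{GM13} also used in \cite{Vila}. We then show that the three-dimensional terms are smaller by a power of $\tau$. Far from the axis this comes from a localized energy estimate. Near the axis it comes from the symmetry and from a pressure-free equation for the helical swirl. The power absorbs the logarithms, so the stretching term in the equation for the axial vorticity is integrable in space and time. A rescaling argument in the spirit of \cite{Carpio} then identifies the limit.

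Section \ref{sec:prelim} contains the change of variables and the linear estimates. Sections \ref{sec:local} and \ref{sec:global} deal with local and global existence. Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:long}, and Theorem \ref{thm:nosym} in Section \ref{sec:nosym}. The estimates for the Biot-Savart law are proved in the Appendix.

\subsection{Notation}
\begin{itemize}
\item $\T=\R/(2\pi\Z)$. Integrals without a domain are over $\R^2\times\T$, with the measure $dy_h\,dy_3/(2\pi)$, except in Section \ref{sec:nosym}.
\item $f_h=(f_1,f_2,0)$, $\na_h=(\pa_1,\pa_2,0)$, $\Delta_h=\pa_1^2+\pa_2^2$ and $y^\perp=(-y_2,y_1,0)$. The distance to the axis is $r$, and $\langle r\rangle=(1+r^2)^{1/2}$.
\item $\na_\eps=(\pa_1,\pa_2,\eps\pa_3)$ and $\Delta_\eps=\Delta_h+\eps^2\pa_3^2$.
\item $\bar f$ is the mean of $f$ in $y_3$, and $\tilde f=f-\bar f$.
\item $G_\tau=\tau^{-1}G(\cdot/\sqrt\tau)$ and $\Theta_\tau=\tau^{-1/2}\Theta(\cdot/\sqrt\tau)$. The planar Biot-Savart operator $K_0$ is the convolution in $y_h$ with $y^\perp/(2\pi r^2)$.
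\item $f\lesssim g$ means $f\leq Cg$. In Sections \ref{sec:prelim} and \ref{sec:local}, $C$ is independent of the function $\eps$. In Sections \ref{sec:global} and \ref{sec:long} it may depend on the solution and on $\gamma$, but not on $\tau$ or $T$.
\end{itemize}

\section{Preliminary analysis}\label{sec:prelim}

After a reflection in $x_3$ we may take $\kappa_0>0$. With the notation \eqref{eq:scales}, we use Lundgren's variables \cite{Lundgren} together with a vertical dilation which fixes the pitch:
\begin{equation}\label{eq:lundgren}
y_h=S^{1/2}x_h,\qquad y_3=\frac{x_3}{\kappa(t)},\qquad u=S^{1/2}v(\tau,y),\qquad \omega=S\,w(\tau,y).
\end{equation}
We regard
$$
\eps=\kappa_0^{-1}S^{-3/2},\qquad a=\frac{3\gamma}{2S}=-\frac{\pa_\tau\eps}{\eps}\geq0
$$
as functions of $\tau\in[0,\infty)$. Since $\pa_t+\gamma Mx\cdot\na_x=S\pa_\tau$ and $\na_x=S^{1/2}\na_\eps$, equation \eqref{eq:vort} becomes
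\begin{equation}\label{eq:w}
\pa_\tau w+aw_h-\Delta_\eps w=\na_\eps\wedge(v\wedge w),\qquad \na_\eps\cdot w=0,\qquad v=K_\eps w,
\end{equation}
on $\R^2\times\T$, where $K_\eps w=\int_0^\infty\na_\eps\wedge e^{s\Delta_\eps}w\,ds$. Note that $\eps$ is nonincreasing and that
\begin{equation}\label{eq:dictionary}
\eps\sqrt\tau=\ell/\kappa,\qquad a\tau=\tfrac32\gamma\ell^2 .
\end{equation}

In the variables $y$, helical means helical with pitch $1$. A scalar is helical if it is invariant under $y\mapsto R_\theta y+\theta e_3$, and a tensor is helical if it is equivariant. Differentiating in $\theta$ gives
\begin{equation}\label{eq:infinitesimal}
(\pa_3+y^\perp\cdot\na_h)g=0,\qquad (\pa_3+y^\perp\cdot\na_h)f=e_3\wedge f,
\end{equation}
for helical scalars $g$ and vector fields $f$. Products, $\na_h$, $\pa_3$ and the maps $f\mapsto f_h$, $f\mapsto\bar f$ preserve the symmetry. The norm $\norm{f}_p$ of a helical tensor equals its norm in $L^p(\R^2\times\T)$. This yields inequalities with two-dimensional exponents, as in \cite{MTL,GH}.

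\begin{lemma}\label{lem:2D}
Let $f$ be helical and belong to $L^s$ for some $s<\infty$. Then
\begin{gather}
\norm{f}_q\lesssim\norm{\na_hf}_p\qquad\text{for } 1<p<2,\quad \tfrac1q=\tfrac1p-\tfrac12,\label{eq:sob}\\
\norm{f}_q\lesssim\norm{f}_2^{2/q}\norm{\na_hf}_2^{1-2/q}\quad\text{for }2\leq q<\infty,\qquad
\norm{f}_2^2\lesssim\norm{f}_1\norm{\na_hf}_2,\label{eq:GN}\\
\norm{f}_\infty\lesssim\norm{f}_{4/3}^{1/4}\norm{\na_h^2f}_{4/3}^{3/4},\qquad \norm{f}_\infty^2\lesssim\norm{f}_4\norm{\na_hf}_4 .\label{eq:agmon}
\end{gather}
\end{lemma}
\begin{proof}
Apply the planar Sobolev and Gagliardo-Nirenberg inequalities on one horizontal plane.
\end{proof}

The next lemma is proved in the Appendix. Its first part is uniform in $\eps$.

\begin{lemma}\label{lem:BS}
The operators $\na_\eps^2\Delta_\eps^{-1}$ are bounded on $L^s(\R^2\times\T)$, $1<s<\infty$, uniformly in $\eps>0$. If $w\in L^p$ is helical, $1<p<2$, and $v=K_\eps w$, then
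\begin{equation}\label{eq:BS}
\norm{v}_q\lesssim\norm{w}_p\quad\text{for }\tfrac1q=\tfrac1p-\tfrac12,\qquad \norm{\na_\eps v}_s\lesssim\norm{w}_s\quad\text{for }1<s<\infty .
\end{equation}
The map $w\mapsto\tilde v$ is a convolution with an integrable kernel depending on $\eps$. If moreover $w\in W^{2,1}$ and $\na_\eps\cdot w=0$, then $\bar v$ and $\bar w$ have the form $A(r)e_\theta+B(r)e_3$, and
\begin{equation}\label{eq:decay}
r|\bar v|\lesssim\norm{\bar w}_1,\qquad r|\tilde v|\leq C(\eps)\norm{w}_{W^{2,1}},
\end{equation}
with $C(\eps)$ locally bounded on $(0,\infty)$.
\end{lemma}

For $0\leq s<\tau$, let $\vartheta=\eps(\tau)/\eps(s)\in(0,1]$ and
$$
H(\tau,s)=\exp\Big((\tau-s)\Delta_h+\Big(\int_s^\tau\eps^2\Big)\pa_3^2\Big),\qquad
\U=\operatorname{diag}(\vartheta,\vartheta,1)H,\qquad \V=\operatorname{diag}(1,1,\vartheta)H .
$$
Thus $\U$ is the propagator of the linear part of \eqref{eq:w}. Comparing components, we find
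\begin{equation}\label{eq:commute}
\U(\tau,s)\,\na_{\eps(s)}\wedge F=\na_{\eps(\tau)}\wedge\V(\tau,s)F,\qquad
\na_{\eps(\tau)}\cdot\U(\tau,s)F=\vartheta H(\tau,s)\na_{\eps(s)}\cdot F .
\end{equation}
The first identity compensates for the degeneracy of the vertical diffusion. It allows us to extend the helical heat estimates of \cite{GH} to all strains.

\begin{lemma}\label{lem:heat}
If $F$ is helical, $1\leq q\leq p\leq\infty$ and $j\geq0$, then
$$
\norm{\na_{\eps(\tau)}^j\U(\tau,s)F}_p+(\tau-s)^{\frac12}\norm{\na_{\eps(\tau)}^j\U(\tau,s)\na_{\eps(s)}\wedge F}_p\lesssim(\tau-s)^{\frac1p-\frac1q-\frac j2}\norm{F}_q .
$$
\end{lemma}
\begin{proof}
By \eqref{eq:commute}, it suffices to estimate the derivatives of $HF$. We work in $L^\infty_{y_3}L^p_{y_h}$, whose norm is $\norm{\cdot}_p$ on helical fields. The horizontal factor of $H$ satisfies the planar heat estimates. The vertical factor is a contraction, and each $\eps(\tau)\pa_3$ applied to it costs $C\eps(\tau)(\int_s^\tau\eps^2)^{-1/2}\leq C(\tau-s)^{-1/2}$.
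\end{proof}

We end this section with the two stability results from the literature that we use.

\begin{thm}[{\cite{GW05}, \cite[Theorem 1.1]{GGL}}]\label{thm:GW}
Let $g\in C((0,1);L^1\cap L^\infty(\R^2))$ solve $\pa_\tau g+K_0g\cdot\na_h g=\Delta_h g$. If $\norm{g(\tau)}_1$ is bounded and $g(\tau)\rightharpoonup\alpha\delta_0$ as $\tau\to0$, then $g(\tau)=\alpha G_\tau$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{GM11}}]\label{thm:GM}
Let $\gamma\equiv1$, $m>2$ and $\alpha\in\R$. There exist $\delta_*,C>0$ such that every $\omega_0\in X_\alpha$ with $\norm{\omega_0-\alpha Ge_3}_X\leq\delta_*$ generates a global solution of \eqref{eq:vort} in $X_\alpha$, and $\norm{\omega(t)-\alpha Ge_3}_X\leq C\norm{\omega_0-\alpha Ge_3}_X\,e^{-t/2}$.
\end{thm}

\section{Local-in-time existence}\label{sec:local}

The integral form of \eqref{eq:w} is
\begin{equation}\label{eq:duhamel}
w(\tau)=\U(\tau,0)w_0+\int_0^\tau\U(\tau,s)\,\na_{\eps(s)}\wedge(v\wedge w)(s)\,ds,\qquad v=K_\eps w .
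\end{equation}
We solve it by Kato's method \cite{Kato}, in the space used in \cite{GH} for constant $\eps$.

\begin{defi}\label{def:mild}
A mild solution on $[0,T]$ is a helical solution $w\in C([0,T];L^1)\cap C((0,T];L^{4/3})$ of \eqref{eq:duhamel} such that $\tau^{1/4}\norm{w(\tau)}_{4/3}\to0$ as $\tau\to0$. The mild solutions of Theorems \ref{thm:main} and \ref{thm:general} are the images of these under \eqref{eq:lundgren}.
\end{defi}

\begin{thm}\label{thm:local}
Let $w_0\in L^1$ be helical with $\na_{\eps(0)}\cdot w_0=0$. Then there is a unique mild solution, defined on a maximal interval $[0,T_{\max})$. It satisfies $\na_\eps\cdot w=0$, and $\alpha=\int w_3$ is constant.
\end{thm}
\begin{proof}
Let $B(w,w)$ be the integral in \eqref{eq:duhamel}, and let $\norm{w}_{Y_T}=\sup_{0<\tau\leq T}\tau^{1/4}\norm{w(\tau)}_{4/3}$. By \eqref{eq:BS} we have $\norm{K_\eps w^1\wedge w^2}_1\lesssim\norm{w^1}_{4/3}\norm{w^2}_{4/3}$. Lemma \ref{lem:heat} then gives, for $p\in\{1,4/3\}$,
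\begin{equation}\label{eq:bilinear}
\norm{B(w^1,w^2)(\tau)}_p\lesssim\int_0^\tau(\tau-s)^{\frac1p-\frac32}\norm{w^1}_{4/3}\norm{w^2}_{4/3}\,ds\lesssim\tau^{\frac1p-1}\norm{w^1}_{Y_\tau}\norm{w^2}_{Y_\tau}.
\end{equation}
Approximating $w_0$ in $L^1$ by the helical fields $w_0\mathbf 1_{\{|w_0|\leq n\}}\in L^{4/3}$, we see that $\norm{\U(\cdot,0)w_0}_{Y_T}\to0$ as $T\to0$. For small $T$, the contraction principle provides a solution with $\norm{w}_{Y_\tau}\to0$ as $\tau\to0$. The case $p=1$ of \eqref{eq:bilinear} gives continuity in $L^1$ at $\tau=0$. Continuity at positive times follows because the time singularities are integrable.

By \eqref{eq:bilinear}, two mild solutions agree while their $Y_\tau$ norms are small. They agree afterwards by the first inequality in \eqref{eq:bilinear} and Gronwall's lemma for weakly singular kernels. The last two assertions follow from \eqref{eq:commute}.
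\end{proof}

\subsection{Further regularity and the velocity equation}

We also need a version of the local theory whose lifespan is controlled by a norm.

\begin{prop}\label{prop:restart}
For every $k\geq0$ there is $c_k>0$ with the following property. If $0\leq s<T_{\max}$ and $\norm{w(s)}_{4/3}\leq A$, then $T_{\max}>s+c_kA^{-4}$ and
$$
\norm{\na_{\eps(\tau)}^jw(\tau)}_{4/3}\lesssim A(\tau-s)^{-j/2},\qquad 0\leq j\leq k,\quad s<\tau\leq s+c_kA^{-4}.
$$
Moreover, $w\in C((0,T_{\max});W^{k,p})$ for all $k\geq 0$ and $1\leq p\leq\infty$.
\end{prop}
\begin{proof}
Shift $s$ to $0$ and repeat the fixed point with the norm
$$
\norm{w}_{Z}=\max_{j\leq k}\ \sup_{0<\tau\leq T}\tau^{j/2}\norm{\na^j_{\eps(\tau)}w(\tau)}_{4/3}.
$$
The linear term is $O(A)$. In the part $\sigma<\tau/2$ of the Duhamel integral we put the derivatives on the propagator. In the part $\sigma>\tau/2$ we put them on the product. Since $\eps(\tau)\leq\eps(\sigma)$, the Leibniz rule and \eqref{eq:BS} bound the result in $L^1$ by $C\sigma^{-j/2}\norm{w^1}_Z\norm{w^2}_Z$. Hence $\norm{B(w^1,w^2)}_Z\lesssim T^{1/4}\norm{w^1}_Z\norm{w^2}_Z$. The fixed point is continuous in $L^1$ by \eqref{eq:bilinear}, and uniqueness gives the first claim.

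It follows that $v\wedge w$ is locally bounded on $(0,T_{\max})$ with values in every $W^{k,1}$. Duhamel's formula from a positive time gives continuity of $w$ in every $W^{k,1}$, and Sobolev's embedding gives the other exponents.
\end{proof}

By Lemma \ref{lem:BS}, on compact subintervals of $(0,T_{\max})$ the velocity is bounded in $W^{k,q}$ for $q>2$, its part $\tilde v$ is bounded in $W^{k,p}$ for $p\geq1$, and $r|v|$ is bounded. Set
$$
\cL=\pa_\tau+v\cdot\na_\eps-\Delta_\eps .
$$
Then $\na_\eps\cdot v=0$, $\na_\eps\wedge v=w$, and
\begin{equation}\label{eq:v}
\cL v+av_3e_3+\na_\eps P=0,\qquad
P=(-\Delta_\eps)^{-1}\big(\na_\eps\cdot\na_\eps\cdot(v\otimes v)+2a\eps\pa_3v_3\big).
\end{equation}
To check this, use $\na_\eps\cdot\pa_\tau v=a\eps\pa_3v_3$, $\na_\eps\wedge\pa_\tau v=\pa_\tau w+ae_3\wedge\eps\pa_3v$ and
\begin{equation}\label{eq:wh}
w_h=e_3\wedge(\eps\pa_3v-\na_hv_3).
\end{equation}
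They show that $\cL v+av_3e_3+\na_\eps P$ has zero divergence and zero curl with respect to $\na_\eps$. This field belongs to $L^4$, so it vanishes.

\section{Global-in-time well-posedness}\label{sec:global}

Fix $\tau_0\in(0,\min(1,T_{\max}))$. For $T\geq4$ we write
$$
I_T=[\tau_0,T]\cap[0,T_{\max}),\qquad \lambda=\log T .
$$
The infinite energy of $v$ is carried by its vertical mean. We subtract a copy of this mean which has already diffused for a time $T$, as is done for the Oseen vortex in \cite{GM13}:
$$
V(\tau)=\operatorname{diag}\Big(1,1,\frac{\eps(\tau)}{\eps(\tau_0)}\Big)e^{(T+\tau-\tau_0)\Delta_h}\bar v(\tau_0),\qquad f=v-V .
$$
The field $V$ has the form $V_\theta(\tau,r)e_\theta+V_3(\tau,r)e_3$. Thus $V\cdot\na_\eps V$ is a gradient and $V$ is an exact solution of \eqref{eq:v}. Consequently $\na_\eps\cdot f=0$ and
\begin{equation}\label{eq:f}
\cL f+f\cdot\na_hV+af_3e_3+\na_\eps(\Pi_1+\Pi_2)=0,
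\end{equation}
where
$$
\Pi_1=(-\Delta_\eps)^{-1}\na_\eps\cdot\na_\eps\cdot(v\otimes v-V\otimes V),\qquad \Pi_2=2a(-\Delta_\eps)^{-1}\eps\pa_3\tilde v_3 .
$$

\begin{prop}\label{prop:energy}
We have $\norm{f(\tau_0)}_1\lesssim\sqrt T$, $r|f(\tau_0)|\lesssim1$, and
\begin{gather}
\sup_{I_T}\norm{f}_2^2+\int_{I_T}\big(\norm{\na_\eps f}_2^2+\norm{\na_\eps v}_2^2\big)\,d\tau\lesssim\lambda,\label{eq:energy}\\
\int_{I_T}\big(\norm{f}_4^4+\norm{v}_4^4\big)\,d\tau\lesssim\lambda^2,\qquad \int_{I_T}\norm{v}_3^6\,d\tau\lesssim\lambda^3 .\label{eq:L4}
\end{gather}
\end{prop}
\begin{proof}
The mean $\bar v(\tau_0)$ is obtained from $\bar w(\tau_0)\in L^1\cap L^2$ by planar convolution with the kernels $y_i/(2\pi r^2)$, $i=1,2$. Applying $e^{\sigma\Delta_h}$ multiplies these kernels by $1-e^{-r^2/(4\sigma)}$. Young's inequality gives, on $I_T$ and for $q>2$, $p>1$,
\begin{equation}\label{eq:V}
\norm{V}_q\lesssim T^{\frac1q-\frac12},\qquad \norm{\na_hV}_p\lesssim T^{\frac1p-1},\qquad \norm{\na_hV_3}_2\lesssim\eps(\tau)T^{-\frac12}.
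\end{equation}
Likewise,
$$
|f(\tau_0)|\lesssim|\tilde v(\tau_0)|+k_T*|\bar w(\tau_0)|,\qquad k_T=r^{-1}e^{-r^2/(4T)}.
$$
We have $\norm{k_T}_1\lesssim\sqrt T$, $\norm{k_T\mathbf 1_{r<1}}_1\lesssim1$ and $\norm{k_T\mathbf 1_{r>1}}_2^2\lesssim\lambda$. Hence $\norm{f(\tau_0)}_1\lesssim\sqrt T$ and $\norm{f(\tau_0)}_2^2\lesssim\lambda$. The pointwise bound follows from \eqref{eq:decay}, applied to $w(\tau_0)$ and to $e^{T\Delta_h}\bar w(\tau_0)$.

By \eqref{eq:f} and Proposition \ref{prop:restart}, the functions $\pa_\tau f+af_3e_3$, $\Pi_1$ and $\Pi_2$ are locally bounded in time with values in $L^2$. So $f$ stays in $L^2$, and we may test \eqref{eq:f} with $f$. As $a\geq0$,
$$
\frac{d}{d\tau}\norm{f}_2^2+2\norm{\na_\eps f}_2^2\leq2\norm{\na_hV}_\infty\norm{f}_2^2\lesssim T^{-1}\norm{f}_2^2 .
$$
Gronwall's lemma and \eqref{eq:V} give \eqref{eq:energy}. Then \eqref{eq:L4} follows from \eqref{eq:GN} and \eqref{eq:V}.
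\end{proof}

\begin{thm}\label{thm:global}
The solution of Theorem \ref{thm:local} is global.
\end{thm}
\begin{proof}
Suppose that $T_{\max}<\infty$ and take $T>T_{\max}$. By \eqref{eq:w}, \eqref{eq:GN} and \eqref{eq:BS},
$$
\frac{d}{d\tau}\norm{w}_2^2+2\norm{\na_\eps w}_2^2\leq2\norm{\na_\eps v}_2\norm{w}_4^2\leq\norm{\na_\eps w}_2^2+C\norm{w}_2^4 .
$$
Since $\norm{w}_2^2$ is integrable on $I_T$, it is bounded there. Then $\norm{\na_hf}_2$ is bounded, and so is $\norm{v}_4\leq\norm{V}_4+\norm{f}_4$. Thus $v\wedge w$ is bounded in $L^{4/3}$. Duhamel's formula and Lemma \ref{lem:heat} show that $w$ is bounded in $L^{4/3}$ on $I_T$, which contradicts Proposition \ref{prop:restart}.
\end{proof}

From now on $I_T=[\tau_0,T]$. We record two bounds below $L^2$, both scale invariant up to a logarithm.

\begin{lemma}\label{lem:low}
We have $\sup_{I_T}\norm{\tilde v}_{4/3}\lesssim T^{1/4}\lambda$ and $\int_{I_T}\norm{w}_{6/5}\,d\tau\lesssim T^{5/6}\lambda$.
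\end{lemma}
\begin{proof}
Proposition \ref{prop:energy} and H\"older's inequality give
$$
\int_{I_T}\norm{v}_4\norm{w}_2\,d\tau\lesssim T^{1/4}\lambda,\qquad \int_{I_T}\norm{v}_3\norm{w}_2\,d\tau\lesssim T^{1/3}\lambda .
$$
By Duhamel's formula from $\tau_0$ and \eqref{eq:commute},
$$
\tilde v(\tau)=K_{\eps(\tau)}\na_{\eps(\tau)}\wedge\Big(\V(\tau,\tau_0)\tilde v(\tau_0)+\int_{\tau_0}^\tau\V(\tau,s)\,\widetilde{v\wedge w}(s)\,ds\Big).
$$
The operators $K_\eps\na_\eps\wedge$ and $\V$ are uniformly bounded on $L^{4/3}$, which proves the first bound. For the second, integrate over $I_T$ the inequality
$$
\norm{w(\tau)}_{6/5}\lesssim(\tau-\tau_0)^{-1/6}+\int_{\tau_0}^\tau(\tau-s)^{-1/2}\norm{v}_3\norm{w}_2\,ds,
$$
which comes from Lemma \ref{lem:heat}.
\end{proof}

\section{Long-time behavior}\label{sec:long}

Let $z=w-\alpha G_\tau e_3$ and $J_T=[T/2,T]$. We first show that it is enough to prove convergence on average in a single norm.

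\begin{prop}\label{prop:criterion}
Assume that
\begin{equation}\label{eq:criterion}
\int_{J_T}\norm{z}_{4/3}\,d\tau=o(T^{3/4})\qquad\text{as }T\to\infty .
\end{equation}
Then, for $1\leq p\leq\infty$ and $2<q\leq\infty$,
\begin{equation}\label{eq:conclusion}
\lim_{\tau\to\infty}\Big(\tau^{1-\frac1p}\norm{z}_p+\tau^{\frac12-\frac1q}\norm{v-\alpha\Theta_\tau}_q+\tau\norm{\na_\eps(v-\alpha\Theta_\tau)}_\infty\Big)=0 .
\end{equation}
\end{prop}
\begin{proof}
The field $\alpha G_\tau e_3$ solves \eqref{eq:w}, with velocity $\alpha\Theta_\tau$. Therefore, for $0<s<\tau$,
\begin{equation}\label{eq:z}
z(\tau)=\U(\tau,s)z(s)+\int_s^\tau\U(\tau,\sigma)\na_{\eps(\sigma)}\wedge Q(\sigma)\,d\sigma,\qquad Q=K_\eps z\wedge w+\alpha\Theta_\sigma\wedge z,
\end{equation}
and $\norm{Q}_1\lesssim(\sigma^{-1/4}+\norm{z}_{4/3})\norm{z}_{4/3}$. Choose $s\in J_T$ with $\norm{z(s)}_{4/3}=o(T^{-1/4})$. As long as $\tau\leq T$ and $\norm{z}_{4/3}\leq T^{-1/4}$ on $[s,\tau]$,
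$$
\norm{z(\tau)}_{4/3}\leq\norm{z(s)}_{4/3}+CT^{-1/4}\int_s^\tau(\tau-\sigma)^{-3/4}\norm{z(\sigma)}_{4/3}\,d\sigma .
$$
In the variable $\tau/T$ this inequality does not involve $T$. So Gronwall's lemma gives $\norm{z(\tau)}_{4/3}\lesssim\norm{z(s)}_{4/3}$. For large $T$, a continuity argument extends this bound up to $\tau=T$. Hence $\tau^{1/4}\norm{z(\tau)}_{4/3}\to0$.

We apply Proposition \ref{prop:restart} with $s=(1-\nu)\tau$ and $\nu>0$ small and fixed. It gives $\norm{\na_h^2z}_{4/3}\lesssim\tau^{-5/4}$ for large $\tau$. By \eqref{eq:agmon} and \eqref{eq:BS}, both $\tau\norm{z}_\infty$ and $\tau\norm{\na_\eps K_\eps z}_\infty$ tend to zero.

For the $L^1$ norm we use \eqref{eq:z} with $s=1$. The integral is bounded by $\int_1^\tau(\tau-\sigma)^{-1/2}o(\sigma^{-1/2})\,d\sigma$, which tends to zero. The vector $n(y_3)=\int_{\R^2}z(1,y)\,dy_h$ is horizontal and equals $R_{y_3}n(0)$, so $\pa_3^2n=-n$. Since $\norm{e^{\sigma\Delta_h}z(1)-G_\sigma n}_1\to0$ as $\sigma\to\infty$, we get
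$$
\norm{\U(\tau,1)z(1)}_1\leq|n|\,\frac{\eps(\tau)}{\eps(1)}\exp\Big(-\int_1^\tau\eps^2\Big)+o(1).
$$
This tends to zero, because either $\eps\to0$ or $\int_1^\infty\eps^2=\infty$. The remaining cases of \eqref{eq:conclusion} follow by interpolation, \eqref{eq:BS} and \eqref{eq:agmon}.
\end{proof}

We shall also use Nash's estimate \cite{Nash} for $\cL$, with the two-dimensional rate. Let $\cS(\tau,s)$, $\tau\geq s\geq\tau_0$, be the propagator of the scalar equation $\cL g=0$. The drift is smooth, divergence free and bounded on compact time intervals. Thus $\cS$ is a contraction on every $L^p$, and it preserves the integral and the helical symmetry.

\begin{lemma}\label{lem:nash}
If $g$ is a helical scalar and $1\leq p\leq\infty$, then $\norm{\cS(\tau,s)g}_p\lesssim(\tau-s)^{\frac1p-1}\norm{g}_1$.
\end{lemma}
\begin{proof}
By the energy identity and \eqref{eq:GN}, $E=\norm{\cS(\tau,s)g}_2^2$ satisfies $E'\leq-C^{-1}E^2/\norm{g}_1^2$. This is the case $p=2$. The adjoint equation has the same form, so duality among helical functions bounds $\cS$ from $L^2$ to $L^\infty$ by $C(\tau-s)^{-1/2}$. We conclude by composition and interpolation.
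\end{proof}

\subsection{Strong strain: decay of the three-dimensional terms}

In this subsection and the next we assume (A). By \eqref{eq:dictionary},
$$
a\lesssim\tau^{-1},\qquad \eps\lesssim\tau^{-\frac12-c}\qquad\text{for }\tau\geq\tau_0 .
$$
We split space at a radius $R$ which lies between the core size $\sqrt T$ and the pitch $1/\eps$:
\begin{equation}\label{eq:R}
\delta=T^{-c/2},\qquad R=\sqrt T/\delta,\qquad\text{so that}\quad \eps R\lesssim\delta\quad\text{on }J_T .
\end{equation}
Let $\varphi_0:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. The first step shows that little dissipation takes place beyond $R$.

\begin{lemma}\label{lem:tail}
We have $\displaystyle\int_{I_T}\int_{r>R}|\na_\eps f|^2\lesssim\delta^{1/2}\lambda^{5/2}$.
\end{lemma}
\begin{proof}
Let $\varphi=\varphi_0(r/R)$. Testing \eqref{eq:f} with $\varphi f$ and using \eqref{eq:V}, we obtain
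$$
\frac{d}{d\tau}\int\varphi|f|^2+2\int\varphi|\na_\eps f|^2\leq\frac CT\int\varphi|f|^2+\int|f|^2(\Delta_h\varphi+v\cdot\na_h\varphi)+2\int(\Pi_1+\Pi_2)f\cdot\na_h\varphi .
$$
By Proposition \ref{prop:energy}, $\int\varphi|f(\tau_0)|^2\lesssim R^{-1}\norm{f(\tau_0)}_1\lesssim\delta$. The term with $\Delta_h\varphi$ has time integral $O(T\lambda/R^2)=O(\delta^2\lambda)$. Since $\norm{\Pi_1}_2\lesssim\norm{v}_4^2+\norm{f}_4^2$, the terms with $v$ and $\Pi_1$ contribute at most
$$
\frac CR\int_{I_T}(\norm{v}_4^2+\norm{f}_4^2)\norm{f}_2\,d\tau\lesssim\frac{\sqrt T}{R}\lambda^{3/2}=\delta\lambda^{3/2}.
$$
For the pressure created by the strain, \eqref{eq:sob} and Lemma \ref{lem:BS} give $\norm{\Pi_2}_4\lesssim\norm{\na_h\Pi_2}_{4/3}\lesssim a\norm{\tilde v}_{4/3}$. Moreover, $\norm{\na_h\varphi}_4\lesssim R^{-1/2}$ and $\int_{I_T}a\lesssim\lambda$. By Lemma \ref{lem:low},
$$
\int_{I_T}\norm{\Pi_2}_4\norm{f}_2\norm{\na_h\varphi}_4\,d\tau\lesssim\lambda\cdot T^{1/4}\lambda\cdot\lambda^{1/2}R^{-1/2}=\delta^{1/2}\lambda^{5/2}.
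$$
Gronwall's lemma finishes the proof.
\end{proof}

Inside the cylinder $r\leq R$ we use the helical swirl, normalized as
$$
\Gamma=\eps^{-1}v_3+y^\perp\cdot v .
$$
For constant pitch its equation is well known; see for instance \cite{JLNN}. With this normalization the strain drops out. Indeed, \eqref{eq:v} and $\pa_\tau\eps^{-1}=a\eps^{-1}$ give
$$
\cL(\eps^{-1}v_3)=-\pa_3P,\qquad \cL(y^\perp\cdot v)=-y^\perp\cdot\na_hP-2w_3 .
$$
The pressure is helical, so \eqref{eq:infinitesimal} yields
\begin{equation}\label{eq:Gamma}
\cL\Gamma=-2w_3 .
\end{equation}

\begin{prop}\label{prop:flat}
With $\beta=c/10$, we have
$$
\int_{J_T}\big(\norm{\eps\pa_3v}_2^2+\norm{\na_hv_3}_2^2\big)\,d\tau\lesssim T^{-2\beta}.
$$
\end{prop}
\begin{proof}
We have $\pa_3v=\pa_3f$ and $\na_hv_3=\na_hf_3+\na_hV_3$. By Lemma \ref{lem:tail} and the last bound in \eqref{eq:V}, the region $r>R$ contributes $O(\delta^{1/2}\lambda^{5/2})$.

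For $r\leq R$, identity \eqref{eq:infinitesimal} and the relation $v_3=\eps(\Gamma-y^\perp\cdot v)$ give
\begin{equation}\label{eq:inner}
|\eps\pa_3v|+|\na_hv_3|\lesssim\eps\big(R|\na_hv|+|v|+|\na_h\Gamma|\big).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\int_{I_T}\int_{r\leq R}\big(R^2|\na_hv|^2+|v|^2+|\na_h\Gamma|^2\big)\lesssim R^2\lambda .
\end{equation}
The first term is controlled by \eqref{eq:energy}. The second is at most $CR\int_{I_T}\norm{v}_4^2\lesssim R\sqrt T\lambda$.

For the third, recall that $r|v|$, and hence $\Gamma$, is bounded on compact time intervals. By \eqref{eq:Gamma} and the uniqueness of bounded solutions, $\Gamma=\Gamma_1+\Gamma_2$ with
$$
\Gamma_1=\cS(\tau,\tau_0)\Gamma(\tau_0),\qquad \Gamma_2=-2\int_{\tau_0}^\tau\cS(\tau,s)w_3(s)\,ds .
$$
The energy inequality for $\Gamma_2$ gives
$$
\int_{I_T}\norm{\na_\eps\Gamma_2}_2^2\,d\tau\lesssim\Big(\int_{I_T}\norm{w}_2\,d\tau\Big)^2\lesssim T\lambda .
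$$
The maximum principle gives $|\Gamma_1|\lesssim1$. Testing $\cL\Gamma_1=0$ with $\chi\Gamma_1$, where $\chi=1-\varphi_0(r/(2R))$, we find
$$
\begin{aligned}
2\int_{I_T}\int\chi|\na_\eps\Gamma_1|^2&\leq\int\chi\,\Gamma(\tau_0)^2+\int_{I_T}\int\Gamma_1^2\,(\Delta_h\chi+v\cdot\na_h\chi)\\
&\lesssim R^2+T+R^{1/2}\int_{I_T}\norm{v}_4\,d\tau\lesssim R^2+R^{1/2}T^{3/4}\lambda^{1/2}.
\end{aligned}
$$
Since $T\leq R^2$, this proves \eqref{eq:claim}.

By \eqref{eq:R}, \eqref{eq:inner} and \eqref{eq:claim}, the region $r\leq R$ contributes $O(\delta^2\lambda)$. Finally, $\delta^{1/2}\lambda^{5/2}=T^{-c/4}\lambda^{5/2}\lesssim T^{-c/5}$.
\end{proof}

This power gain is enough to treat the axial vorticity as a planar one, up to integrable errors.

\begin{cor}\label{cor:errors}
We have $\int_{J_T}\norm{w_h}_{4/3}\,d\tau=o(T^{3/4})$. Moreover,
\begin{equation}\label{eq:w3}
\cL w_3=F,\qquad v_h=K_0w_3+\varrho,\qquad\text{with}\quad\int_{\tau_0}^\infty\big(\norm{F}_1+\norm{\varrho}_4^4\big)\,d\tau<\infty .
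\end{equation}
\end{cor}
\begin{proof}
By \eqref{eq:wh}, Proposition \ref{prop:flat} and Lemma \ref{lem:low},
$$
\int_{J_T}\norm{w_h}_{4/3}\leq\Big(\int_{J_T}\norm{w}_{6/5}\Big)^{3/4}\Big(\int_{J_T}\norm{w_h}_2\Big)^{1/4}\lesssim T^{\frac34-\frac\beta4}\lambda^{3/4}.
$$
The third component of \eqref{eq:w} and \eqref{eq:wh} give
$$
F=w\cdot\na_\eps v_3=(e_3\wedge\eps\pa_3v)\cdot\na_hv_3+w_3\,\eps\pa_3v_3 .
$$
Hence $|F|\lesssim|\eps\pa_3v||\na_\eps v|$ and $\int_{J_T}\norm{F}_1\lesssim T^{-\beta}\lambda^{1/2}$.

On each horizontal plane, let $\varrho$ be the gradient part of $f_h$ in the Helmholtz decomposition. Then $v_h-\varrho\in L^4(\R^2)$ is divergence free and has curl $w_3$, so it equals $K_0w_3$. In particular, $\varrho$ is helical and does not depend on $T$. We have $\norm{\varrho}_2\leq\norm{f}_2$ and $\norm{\na_h\varrho}_2=\norm{\na_h\cdot f}_2=\norm{\eps\pa_3v_3}_2$. By \eqref{eq:GN}, $\int_{J_T}\norm{\varrho}_4^4\lesssim T^{-2\beta}\lambda$. Summing over dyadic $T$ proves \eqref{eq:w3}.
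\end{proof}

\subsection{Strong strain: the axial vorticity}

\begin{prop}\label{prop:axial}
Under {\rm(A)}, $\int_{J_T}\norm{w_3-\alpha G_\tau}_{4/3}\,d\tau=o(T^{3/4})$.
\end{prop}
\begin{proof}
We first obtain bounds without logarithms. For $\tau\geq s\geq\tau_0$,
\begin{equation}\label{eq:w3duhamel}
w_3(\tau)=\cS(\tau,s)w_3(s)+\int_s^\tau\cS(\tau,\sigma)F(\sigma)\,d\sigma .
\end{equation}
Lemma \ref{lem:nash}, Minkowski's inequality and \eqref{eq:w3} give
$$
\sup_{\tau\geq\tau_0}\norm{w_3}_1<\infty,\qquad \int_{\tau_0}^\tau\big(\norm{w_3}_{4/3}^2+\norm{v_h}_4^2\big)\,d\sigma\lesssim\sqrt\tau .
$$
Fix $N\geq1$ and a final time $\tau$. Testing $\cL|w_3|\leq|F|$ on $[s,\tau]$ with $\varphi_0(r/(N\sqrt\tau))$, and using these bounds, we get
$$
\int_{r>N\sqrt\tau}|w_3(\tau)|\leq\int_{r>N\sqrt\tau/2}|w_3(s)|+\int_s^\infty\norm{F}_1\,d\sigma+\frac CN .
$$
We let $\tau\to\infty$ and then $s\to\infty$:
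\begin{equation}\label{eq:tight}
\limsup_{\tau\to\infty}\int_{r>N\sqrt\tau}|w_3(\tau)|\leq\frac CN .
\end{equation}

Next we remove the source. For $\sqrt T\leq\tau\leq T$, let $g(\tau)=\cS(\tau,\sqrt T)w_3(\sqrt T)$. Then $\int g=\alpha$ and $\norm{g(\tau)}_p\lesssim(\tau-\sqrt T)^{1/p-1}$. By \eqref{eq:w3duhamel}, Lemma \ref{lem:nash} and \eqref{eq:w3}, as $T\to\infty$,
\begin{equation}\label{eq:gclose}
\sup_{[\sqrt T,T]}\norm{w_3-g}_1+T^{-1/2}\int_{\sqrt T}^T\big(\norm{w_3-g}_{4/3}^2+\norm{v_h-K_0g}_4^2\big)\,d\tau\to0 .
\end{equation}
We restrict to the plane $y_3=0$ and rescale:
$$
g^T(\tau,y_h)=Tg(T\tau,\sqrt Ty_h,0),\quad v^T(\tau,y_h)=\sqrt Tv(T\tau,\sqrt Ty_h,0),\quad \eps^T(\tau)=\sqrt T\eps(T\tau).
$$
Write $\pa_\theta=y^\perp\cdot\na_h$. Since $\pa_3=-\pa_\theta$ on helical scalars,
\begin{equation}\label{eq:gT}
\pa_\tau g^T+\na_h\cdot(v_h^Tg^T)-\Delta_hg^T=\eps^T\pa_\theta(v_3^Tg^T)+(\eps^T)^2\pa_\theta^2g^T .
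\end{equation}

Fix $\nu\in(0,1)$ and consider the time interval $(\nu,1)$, with $T$ large. There $g^T$ is bounded in $L^\infty_\tau(L^1\cap L^\infty)$ and, by the energy identity for $g$, in $L^2_\tau H^1$. By \eqref{eq:gclose}, $v_h^T-K_0g^T\to0$ in $L^2_\tau L^4$. Also $\eps^T=O(T^{-c})$, while $v_3^T=O(\lambda^{1/2})$ in $L^4_\tau L^4$ by \eqref{eq:L4}. So the right-hand side of \eqref{eq:gT} tends to zero in $L^2_\tau H^{-2}_{\rm loc}$, and $\pa_\tau g^T$ is bounded in that space.

By the Aubin-Lions lemma, any sequence $T\to\infty$ has a subsequence along which $g^T\to g^\infty$ in $L^2(\nu,1;L^2_{\rm loc})$ for all $\nu$. By \eqref{eq:tight}, \eqref{eq:gclose} and the $L^\infty$ bound, the convergence holds in $L^2(\nu,1;L^1\cap L^{4/3})$. Hence $v_h^T\to K_0g^\infty$ in $L^2(\nu,1;L^4)$, and $g^\infty$ solves the planar vorticity equation in distributions. For almost every $\tau\in(0,1)$,
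$$
\norm{g^\infty(\tau)}_p\lesssim\tau^{\frac1p-1},\qquad\int_{\R^2}g^\infty(\tau)=\alpha,\qquad\int_{r>N\sqrt\tau}|g^\infty(\tau)|\leq\frac CN .
$$
The flux $g^\infty K_0g^\infty$ is locally bounded in time with values in $L^1\cap L^\infty$. Duhamel's formula for the heat equation then gives $g^\infty\in C((0,1);L^1\cap L^\infty)$, so these three properties hold for all $\tau$. They imply $g^\infty(\tau)\rightharpoonup\alpha\delta_0$ as $\tau\to0$.

By Theorem \ref{thm:GW}, $g^\infty=\alpha G_\tau$. The limit does not depend on the subsequence, so $g^T\to\alpha G_\tau$ in $L^2(1/2,1;L^{4/3})$. We conclude by undoing the scaling and using \eqref{eq:gclose}.
\end{proof}

\subsection{Weak strain}

Under (B), Poincar\'e's inequality is effective, and we can follow the approach of \cite{Vila}.

\begin{prop}\label{prop:weak}
Under {\rm(B)}, condition \eqref{eq:criterion} holds.
\end{prop}
\begin{proof}
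We test \eqref{eq:v} with $\tilde v$. The nonlinear term reduces to $\int(\tilde v\cdot\na_h\bar v)\cdot\tilde v$, and \eqref{eq:GN} gives
$$
\frac{d}{d\tau}\norm{\tilde v}_2^2+\norm{\na_\eps\tilde v}_2^2\lesssim\norm{\na_\eps v}_2^2\norm{\tilde v}_2^2 .
$$
Since $\norm{\na_\eps\tilde v}_2\geq\eps\norm{\tilde v}_2$, estimate \eqref{eq:energy} yields $\norm{\tilde v(\tau)}_2^2\lesssim\exp(C\log\tau-\int_{\tau_0}^\tau\eps^2)$. By (B), $\tau\eps^2\to\infty$, so this decays faster than any power of $\tau$. Integrating the differential inequality, we see that $\int_{J_T}\norm{\tilde w}_2^2$ decays faster than any power of $T$. Interpolation with Lemma \ref{lem:low}, as in Corollary \ref{cor:errors}, gives \eqref{eq:criterion} for $\tilde z=\tilde w$.

The field $\bar v\wedge\bar w$ has the form $A(r)e_r$, so its curl vanishes. Averaging Duhamel's formula in $y_3$, we obtain
$$
\norm{\bar z(\tau)}_{4/3}\leq\norm{e^{(\tau-1)\Delta_h}\bar z(1)}_{4/3}+C\int_1^\tau(\tau-s)^{-3/4}\norm{\tilde v}_2\norm{\tilde w}_2\,ds .
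$$
The first term is $o(\tau^{-1/4})$, because $\bar z(1)\in L^1(\R^2)$ has zero integral. Since $\norm{\tilde v}_2\norm{\tilde w}_2$ is integrable on $(1,\infty)$, the integral of the second term over $J_T$ is $O(T^{1/4})$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:general}}

\begin{proof}
Existence, uniqueness and smoothness follow from Theorems \ref{thm:local} and \ref{thm:global} and Proposition \ref{prop:restart}. Condition \eqref{eq:criterion} holds under (A) by Corollary \ref{cor:errors} and Proposition \ref{prop:axial}, and under (B) by Proposition \ref{prop:weak}. By \eqref{eq:lundgren},
$$
\ell^2\omega(t,\ell x_h,0)=\tau\,w(\tau,\sqrt\tau x_h,0),\qquad \ell\,u(t,\ell x_h,0)=\sqrt\tau\,v(\tau,\sqrt\tau x_h,0).
$$
Thus \eqref{eq:conclusion} proves Theorem \ref{thm:general}. If $\gamma\equiv1$, then $S=e^t$, $\tau=e^t-1$ and $\ell^2=1-e^{-t}\to1$. So (A) holds with $c=1$, and Theorem \ref{thm:main} follows.
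\end{proof}

\section{Data without symmetry}\label{sec:nosym}

We return to the variables $(t,x)$, with $\gamma\equiv1$. Let $\cA=\Delta-Mx\cdot\na+M$. A mild solution in $X$ is a solution, locally bounded in time with values in $X$, of
$$
\omega(t)=e^{t\cA}\omega_0+\int_0^te^{(t-s)\cA}\,\na\wedge(u\wedge\omega)(s)\,ds .
$$
The local theory in $X$ is contained in \cite{GW06,GM11}. We need a version with the weaker norm $\norm{\cdot}_*$.

\begin{lemma}\label{lem:X}
If $\norm{\omega_0}_X\leq A$, there is a unique mild solution on a time interval depending only on $A$, and it is bounded there by $C_0A$. It preserves the circulation. Two solutions bounded in $X$ by $A$ on $[0,t_1]$ satisfy
\begin{equation}\label{eq:lip}
\sup_{[0,t_1]}\norm{\omega^1-\omega^2}_*\leq C(A,t_1)\norm{\omega^1(0)-\omega^2(0)}_* .
\end{equation}
\end{lemma}
\begin{proof}
The function $(r^2+\zeta^2)^{-1}$ has norm $C|\zeta|^{-1/2}$ in $L^{4/3}(\R^2)$ and $C|\zeta|^{-3/2}$ in $L^4(\R^2)$. Since $L^2(m)\subset L^1\cap L^2$, Young's inequality in the Biot-Savart integral gives
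$$
\norm{u(\cdot,x_3)}_{L^4(\R^2)}\lesssim\int_\R\min\big(|\zeta|^{-1/2},|\zeta|^{-3/2}\big)\norm{\omega(\cdot,x_3-\zeta)}_{L^2(m)}\,d\zeta .
$$
This kernel remains integrable after multiplication by $\langle\zeta\rangle^{1/4}$.

The semigroup $e^{t\cA}$ is $\U(\tau,0)$, taken on $\R^3$ and written in the variables $x$. For $t\leq1$ it consists of a bounded diagonal matrix, dilations by factors comparable to $1$, and convolution with a Gaussian whose variances are comparable to $t$. It is therefore bounded for both norms. Using \eqref{eq:commute}, H\"older's inequality and the planar $L^{4/3}$--$L^2$ heat estimate with polynomial weights, we get
$$
\begin{aligned}
\norm{e^{t\cA}\na\wedge(u^1\wedge\omega^2)}_X&\lesssim t^{-3/4}\norm{\omega^1}_X\norm{\omega^2}_X,\\
\norm{e^{t\cA}\na\wedge(u^1\wedge\omega^2)}_*&\lesssim t^{-3/4}\min\big(\norm{\omega^1}_*\norm{\omega^2}_X,\ \norm{\omega^1}_X\norm{\omega^2}_*\big).
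\end{aligned}
$$
The first estimate and the contraction principle give existence and uniqueness. The second and Gronwall's lemma give \eqref{eq:lip}. The circulation is preserved because the third component of a curl has zero integral on horizontal planes.
\end{proof}

We next upgrade Theorem \ref{thm:main} to the weighted norm.

\begin{prop}\label{prop:weighted}
If $\omega_0\in X_\alpha$ is helical, its solution in $X$ is global and $\norm{\omega(t)-\alpha Ge_3}_X\to0$.
\end{prop}
\begin{proof}
The Picard iterates are helical with pitch $\kappa_0e^t$, and so is the solution. It is locally bounded in $L^{4/3}$, so the uniqueness argument of Theorem \ref{thm:local} identifies it with the solution of Theorem \ref{thm:main}. Let $Z=\omega-\alpha Ge_3$ and $W=u-\alpha\Theta$. By \eqref{eq:conclusion}, $\norm{Z}_2+\norm{W}_\infty+\norm{\na W}_\infty\to0$. We have
$$
\pa_tZ+(Mx+u)\cdot\na Z-\Delta Z=MZ+Z\cdot\na u+\Phi,\qquad \Phi=\alpha G\pa_3W-\alpha(W\cdot\na G)e_3 .
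$$
We multiply by $\psi(r)Z$ and integrate over a horizontal plane. Exact $x_3$-derivatives disappear, since the integral of a helical scalar does not depend on the height. This gives
$$
\frac{d}{dt}\int_{\R^2}\psi|Z|^2\leq\int_{\R^2}\Big(\psi-\frac{x_h}2\cdot\na_h\psi+\Delta_h\psi+u\cdot\na_h\psi+2|\na u|\psi\Big)|Z|^2+2\int_{\R^2}\psi|Z||\Phi| .
$$
First take the bounded weights $\psi_n=\langle r\rangle^{2m}/(1+\langle r\rangle^{2m}/n)$. They satisfy $\langle r\rangle|\na_h\psi_n|+|\Delta_h\psi_n|\lesssim\psi_n$ uniformly in $n$. Gronwall's lemma from a positive time shows that $E=\norm{Z}_X^2$ is locally bounded. Hence the solution is global in $X$, and the inequality holds in integrated form for $\psi=\langle r\rangle^{2m}$.

For this weight and large $t$, the bracket is at most $(1-m+C\langle r\rangle^{-1}+2\norm{\na W}_\infty)\psi$. This is less than $-\psi$ outside a fixed disc. Therefore
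$$
E'\leq-\tfrac12E+C\norm{Z}_2^2+C\norm{\Phi}_{L^2(m)}^2 .
$$
The last two terms tend to zero, and so does $E$.
\end{proof}

The last lemma says that a solution can be controlled by comparing it with a different solution at each height.

\begin{lemma}\label{lem:patch}
Given $A,t_1>0$, there is $C_1\geq1$ such that the following holds for $0<\eta\leq1/C_1$. Let $\omega_0\in X$. Assume that for each $b\in\R$ there is a solution $\omega^b$, bounded in $X$ by $A$ on $[0,t_1]$, with $\norm{\omega_0(\cdot+be_3)-\omega^b(0)}_*\leq\eta$. Then $\omega$ exists on $[0,t_1]$, where $\norm{\omega}_X\leq A+1$ and
\begin{equation}\label{eq:patch}
\norm{\omega(t,\cdot,be^t)-\omega^b(t,\cdot,0)}_{L^2(m)}\leq C_1\eta .
\end{equation}
If $\omega_0$ is helical, the statement also holds with the hypothesis and \eqref{eq:patch} restricted to $b=0$.
\end{lemma}
\begin{proof}
The field $\omega(t,x+be^te_3)$ is again a solution of \eqref{eq:vort}. Let $C_1$ be the constant in \eqref{eq:lip} for the bound $C_0(A+1)$. The hypothesis gives $\norm{\omega_0}_X\leq A+1$. Suppose that $\norm{\omega}_X\leq A+1$ up to some time less than $t_1$. By Lemma \ref{lem:X}, the solution extends by a fixed amount, with norm at most $C_0(A+1)$. On the longer interval, within $[0,t_1]$, estimate \eqref{eq:lip} gives \eqref{eq:patch}. Taking the supremum in $b$, we recover $\norm{\omega}_X\leq A+C_1\eta\leq A+1$. We reach $t_1$ in finitely many steps. For a helical solution the norm in $X$ is attained at $x_3=0$, so only $b=0$ is needed.
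\end{proof}

\subsection{Proof of Theorem \ref{thm:nosym}}

\begin{proof}
Let $\delta_*$ be given by Theorem \ref{thm:GM}, and let $\Omega\in\cK$. By Proposition \ref{prop:weighted}, the solution with datum $\Omega$ is within $\delta_*/2$ of $\alpha Ge_3$ in $X$ at some time. By the helical case of Lemma \ref{lem:patch}, the solutions with data in a $\norm{\cdot}_*$-neighborhood of $\Omega$ in $\cK$ are uniformly bounded up to that time. They are then within $\delta_*$ of $\alpha Ge_3$ on the plane $x_3=0$, and hence on every plane. Theorem \ref{thm:GM} and the compactness of $\cK$ provide $A_1$ such that
$$
\norm{\omega(t)-\alpha Ge_3}_X\leq A_1e^{-t/2}\qquad\text{for all }t\geq0\text{ and all data in }\cK .
$$
Choose $t_1$ with $A_1e^{-t_1/2}\leq\delta_*/2$, and set $A=A_1+|\alpha|\norm{G}_{L^2(m)}$. Let $C_1$ be the constant of Lemma \ref{lem:patch} and $\eta=\min(1,\delta_*/2)/C_1$. If $\omega_0$ satisfies \eqref{eq:lochel}, the lemma applies with $\omega^b(0)\in\cK$. The solution exists on $[0,t_1]$, it is bounded there by $A+1$, and \eqref{eq:patch} gives $\norm{\omega(t_1)-\alpha Ge_3}_X\leq\delta_*$. Theorem \ref{thm:GM} completes the proof.
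\end{proof}

\appendix

\section{The Biot-Savart law with variable pitch}

\begin{proof}[Proof of Lemma \ref{lem:BS}]
Let $\mathfrak m(\xi)=\xi_i\xi_j/|\xi|^2$. By a dilation, the norm of $\mathfrak m(\xi_h,\eps\xi_3)$ as a multiplier on $L^s(\R^3)$ does not depend on $\eps$. We use de Leeuw's restriction theorem \cite{deLeeuw,Saeki}: a continuous multiplier on $L^s(\R^3)$, restricted to $\R^2\times\Z$, is a multiplier on $L^s(\R^2\times\T)$ with no larger norm. We apply it to $(1-e^{-n|\xi|^2})\mathfrak m(\xi_h,\eps\xi_3)$ and let $n\to\infty$. This proves the uniform bound for $\na_\eps^2\Delta_\eps^{-1}$, and with it the second estimate in \eqref{eq:BS}.

Let $p_\sigma$ be the heat kernel of $\T$, normalized to have mean $1$. The map $w\mapsto\tilde v$ is a convolution with the components of
$$
\int_0^\infty\na_\eps\big[G_\sigma(y_h)\,(p_{\eps^2\sigma}(y_3)-1)\big]\,d\sigma .
$$
The integrand has $L^1$ norm at most $C\sigma^{-1/2}e^{-\eps^2\sigma/2}$, so the kernel is integrable. In particular $\tilde v\in L^p$, and \eqref{eq:sob} gives $\norm{\tilde v}_q\lesssim\norm{\na_h\tilde v}_p\lesssim\norm{w}_p$. For the mean we have $|\bar v|\lesssim r^{-1}*|\bar w|$ in the plane. The Hardy-Littlewood-Sobolev inequality completes the proof of \eqref{eq:BS}.

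Assume now that $w\in W^{2,1}$ and $\na_\eps\cdot w=0$. The mean $\bar w$ is equivariant under rotations and divergence free, so it has no radial component. Solving for $\bar v$, we find
$$
\bar v=\Big(\frac1r\int_0^r\bar w_3(\rho)\,\rho\,d\rho\Big)e_\theta+\Big(\int_r^\infty\bar w_\theta(\rho)\,d\rho\Big)e_3,
$$
and therefore $r|\bar v|\lesssim\norm{\bar w}_1$. Finally, $\tilde v\in W^{2,1}$ has zero mean in $y_3$. In cylindrical coordinates,
$$
|\tilde v(r,\theta,y_3)|\leq\int_0^{2\pi}|\pa_3\tilde v(r,\theta,\zeta)|\,d\zeta\leq\frac1r\int_r^\infty\int_0^{2\pi}|\pa_\rho\pa_3\tilde v(\rho,\theta,\zeta)|\,d\zeta\,\rho\,d\rho .
$$
By helical symmetry the last integral does not depend on $\theta$. It is thus bounded by $C\norm{\tilde v}_{W^{2,1}}\leq C(\eps)\norm{w}_{W^{2,1}}$, which proves \eqref{eq:decay}.
\end{proof}

\end{document}
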